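\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Fredholm modules and conformal dimension on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the summability of the Cipriani--Sauvageot Fredholm module of a strongly local Dirichlet form. On a compact space with sub-Gaussian heat kernel estimates and linearly connected annuli, the Schatten $p$-norm of $[F,a]$ is comparable to the scale invariant Besov norm of $a$ for all $1<p<\infty$. If the space is approximately self-similar, as the Sierpi\'nski carpets are, the critical exponent of the module is its Ahlfors regular conformal dimension. On p.c.f.\ fractals the critical exponent is $1$. There we also find the exact order of the singular values for harmonic functions when the harmonic matrices are irreducible, answering a question of Ionescu, Rogers and Teplyaev. Their characterization of trees is extended to spaces of any topological dimension.
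\end{abstract}

\subjclass[2020]{28A80, 31C25, 46L87, 47B10, 30L10}
\keywords{Fredholm module, Dirichlet form, Schatten class, conformal dimension, Sierpi\'nski carpet.}
\maketitle
\tableofcontents

\section{Introduction}

In Euclidean space the projection $P$ of square integrable vector fields onto gradients is a singular integral. The size of its commutator with a function is described by theorems of Janson and Wolff~\cite{JW} and Rochberg and Semmes~\cite{RS}, and the description is quasiconformally invariant~\cite{CST}. Cipriani and Sauvageot~\cite{CS03,CS} defined the same projection for a Dirichlet form. They proved that on a post-critically finite (p.c.f.)\ fractal with regular harmonic structure, $F=P-P^\perp$ gives a Fredholm module which is densely $p$-summable when $p$ exceeds the spectral dimension $d_S$.

Ionescu, Rogers and Teplyaev~\cite{IRT} showed that on a finitely ramified fractal this module is non-trivial exactly when the fractal is not a tree. They extended summability for $p>d_S$ to infinitely ramified spaces with $d_S<2$, and on certain p.c.f.\ sets they lowered the exponent to a number $q_0<d_S$ defined by a pressure function. Hinz and Teplyaev~\cite{HT} later related the condition $P^\perp\ne0$ to \v Cech cohomology on topologically one-dimensional spaces. The summability results just quoted are upper estimates, and they leave the critical exponent undetermined.

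In this paper we prove two-sided estimates. The main result, Theorem~\ref{main}, applies to compact spaces with sub-Gaussian heat kernel estimates and linearly connected annuli, with no restriction on $d_S$. For continuous $a$ and $1<p<\infty$ it gives
\begin{equation}\label{intro}
 \operatorname{Trace}\bigl|[F,a]\bigr|^p\asymp
 \iint\frac{|a(x)-a(y)|^p}{\mu(B(x,d(x,y)))^2}\,d\mu(x)\,d\mu(y),
\end{equation}
and it also describes the weak Schatten classes. Together with a theorem of Bourdon and Kleiner~\cite{BK} this shows that, on an approximately self-similar space of this kind, the critical exponent is the Ahlfors regular conformal dimension (Corollary~\ref{confdim}). The result covers all generalized Sierpi\'nski carpets.

On every p.c.f.\ set with regular harmonic structure we obtain dense $p$-summability for all $p>1$ (Corollary~\ref{pcfone}), and if there is no cut point we characterize the $p$-summable commutators (Theorem~\ref{pcf}). When the harmonic matrices are irreducible, Theorem~\ref{harmonic} shows that $q_0$ is the exact exponent for harmonic functions and answers the question on Dixmier traces in \cite[Remark~5.21]{IRT}. The characterization of trees follows, without finite ramification or one-dimensionality, from a description of all $a$ with $[F,a]=0$ (Theorem~\ref{tree}). We do not treat the case $p=1$ on p.c.f.\ sets.

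The closest analogue of \eqref{intro} that we know is Hyt\"onen's theorem~\cite{Hy} on non-degenerate Calder\'on--Zygmund operators over doubling measures. It does not apply here, because $P$ acts on a space built from energy measures. These are typically singular to $\mu$ and need not be doubling, and we have no kernel estimates for $P$. We keep the strategy of~\cite{RS}, which is to expand in localized rank one operators, but replace kernel regularity by decay of energy. In place of non-degeneracy we use a div-curl factorization, in the spirit of~\cite{CLMS}, obtained by rerouting flows around small balls (Proposition~\ref{factor}).

\section{Background}

\subsection*{Dirichlet forms and derivations}
Throughout, $(X,d)$ is a compact connected metric space with more than one point, $\mu$ is a finite Borel measure of full support, and $(\E,\sF)$ is a strongly local regular Dirichlet form on the real space $L^2(\mu)$. Elements of $\sF$ are taken quasi-continuous. The facts below are in \cite{FOT} and \cite[Section~2]{IRT}.

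The Hilbert module $\sH$ is the closed span of the forms $b\,\partial f$, with $b$ bounded Borel and $f\in\sF$. The inner product $\langle b\,\partial f,c\,\partial g\rangle$ is the integral of $bc$ against the mutual energy measure of $f$ and $g$. For $\omega,\xi\in\sH$ put
\[
 \nu_{\omega,\xi}(E)=\langle\one_E\omega,\xi\rangle,\qquad \nu_\omega=\nu_{\omega,\omega},\qquad \nu_f=\nu_{\partial f}.
\]
These measures charge neither points nor sets of capacity zero, and $\nu_{\omega,\xi}$ has total variation at most $\|\omega\|\|\xi\|$. We say $\omega$ is \emph{carried} by $E$ if $\one_E\omega=\omega$. The Leibniz rule holds for bounded elements of $\sF$, and $\one_U\partial f=0$ if $f$ is constant on the open set $U$. Given two disjoint compact sets, some function in $\sF\cap C(X)$ equals $1$ near the first and $0$ near the second. A function $h\in\sF$ is \emph{harmonic in} $U$ if $\E(h,f)=0$ for all $f\in\sF$ supported in $U$.

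\subsection*{Fredholm modules}
Let $P$ be the projection onto the closure of $\partial\sF$ and let $F=P-P^\perp$, so that $[F,a]=2[P,a]$. Our lower estimates start from the identity
\begin{equation}\label{pairing}
 \langle[P,a]\partial f,v\rangle=-\int a\,d\nu_{\partial f,v}\qquad\text{if }Pv=0.
\end{equation}
Let $s_1(T)\ge s_2(T)\ge\dotsb$ be the singular values of $T$. We write $\|\cdot\|_{p,q}$ for the norm of the Lorentz space $\ell^{p,q}$, set $\|T\|_{p,q}=\|(s_n(T))\|_{p,q}$, and abbreviate $\|\cdot\|_{p,p}$ to $\|\cdot\|_p$. We always take $1<p<\infty$ and $1\le q\le\infty$ in $\|\cdot\|_{p,q}$. These spaces arise from the $\ell^s$ spaces and the Schatten classes by real interpolation. The module is \emph{densely $p$-summable} if the algebra $\{a\in C(X):\|[F,a]\|_p<\infty\}$ is dense in $C(X)$.

Constants, including those implicit in $\asymp$ and in ``boundedly many'', may depend on the space, the form, $p$ and $q$. They do not depend on $a$, or on the location or scale under consideration.

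\section{Non-triviality of the Fredholm module}

\begin{theorem}\label{tree}
Suppose that $X$ is locally connected, that $\partial\sF$ is closed, and that $f\in\sF$ is a.e.\ constant on every connected open set $U$ with $\one_U\partial f=0$. Then for $a\in C(X)$ we have $[F,a]=0$ if and only if $a$ is constant on every simple closed curve. In particular $P^\perp\neq0$ if and only if $X$ is not a tree (that is, not a dendrite).
\end{theorem}

\begin{proof}
Suppose that $[P,a]=0$ and $a(x)\ne a(y)$, where $x,y$ divide a simple closed curve into arcs $J_1,J_2$. A suitable continuous function $b$ of $a$ equals $1$ on an open set $U\ni x$ and $0$ on an open set $V\ni y$, and it commutes with $P$. Choose $f,\chi\in\sF\cap C(X)$ such that $f=1$ on an open set $W\supset J_1\setminus(U\cup V)$, $f=0$ near $J_2$, $\chi=1$ on $U$ and $\chi=0$ on $V$. Then $b\,\partial f=\partial u$ for some $u\in\sF$. The function $g=\chi(f-1)$ satisfies $\partial g=b\,\partial f$ on each of $U$, $V$ and $W$. Hence $u-g$ is constant near $J_1$, while $u$ is constant near $J_2$. This is impossible, since $g=-1$ near $x$ and $g=0$ near $y$.

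For the converse consider the algebra of Borel sets $E$ with $[P,\one_E]=0$. It contains every component $E$ of the complement of a point $z$. Indeed, if $f\in\sF\cap C(X)$ vanishes near $z$, then $E$ splits its support into two compact sets, and $\one_E\partial f=\partial(\chi f)$ for a function $\chi$ separating them. Such $\partial f$ are dense in $P\sH$ by \cite[Theorem~1.4.2(iv)]{FOT}, so the self-adjoint operator $\one_E$ preserves $P\sH$.

In a locally connected continuum, two points that no third point separates lie on a simple closed curve \cite[Chapter~IV]{Wh}. So if $a$ is constant on simple closed curves, any two points at which $a$ differs lie in disjoint open sets of our algebra. By compactness, for any $s<s'$ the algebra contains a set $E$ with $\{a\ge s'\}\subset E\subset\{a>s\}$. Thus $a$ is a uniform limit of linear combinations of such $\one_E$, and $[P,a]=0$. Finally, all commutators vanish exactly when $P=I$, because the forms $a\,\partial f$ with $a\in C(X)$ span a dense subspace.
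\end{proof}

The hypotheses hold in the setting of \cite[Theorem~5.16]{IRT} when the resistance metric induces the topology. They also hold under assumption A1 of Section~\ref{sec-main}.

\section{Rank one expansions on a cell structure}\label{sec-cells}

By a \emph{cell structure} we mean a rooted tree $\sA$ with finite generations $\sA_n$, together with Borel sets $X_\al$, $\al\in\sA$. We require that the root cell is $X$, that each cell is the union of its children, and that two cells of one generation share at most finitely many points. Write $\one_\al=\one_{X_\al}$, and let $D_k(\al)$ be the set of descendants $k$ generations below $\al$, with $D_0(\al)=\{\al\}$.

\begin{definition}
A form $e$ is \emph{adapted} to $\al$, with constants $K,\delta>0$, if it is carried by $X_\al$ and $\|\one_\ga e\|\le K2^{-k\delta}$ for all $k\ge0$ and $\ga\in D_k(\al)$. A family $(e_i)$ is \emph{admissible} if each $e_i$ is a sum of at most $N$ adapted forms and each $\al$ is used at most $N$ times in all, with $N,K,\delta$ fixed.
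\end{definition}

Admissible families take the place of the nearly weakly orthonormal sequences of~\cite{RS}. Their definition involves no reference measure.

\begin{lemma}\label{nwo}
If $(e_i)$ and $(e_i')$ are admissible, then for finitely supported sequences $c$ and compact operators $T$,
\[
 \Bigl\|\sum_i c_i\langle\,\cdot\,,e_i'\rangle e_i\Bigr\|_{p,q}\le C\|c\|_{p,q},
 \qquad \bigl\|(\langle Te_i',e_i\rangle)_i\bigr\|_{p,q}\le C\|T\|_{p,q}.
\]
\end{lemma}

\begin{proof}
By trace duality and interpolation it suffices to prove the first estimate for the norms $\|\cdot\|_s$, $1<s<\infty$. Let $R:\ell^2\to\sH$ send the $i$th basis vector to $|c_i|^{1/2}e_i$, and define $R'$ likewise. Our operator is $RS(R')^*$ with $S$ a diagonal matrix of signs. By H\"older's inequality we need only show that $\|R\|_{2s}^2=\|R^*R\|_s\le C\|c\|_s$. After splitting $R$ into $N^2$ summands we may assume that the index set is $\sA$ and that $e_\al$ is adapted to $\al$.

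Now $R^*R=Z_0+\sum_{k\ge1}(Z_k+Z_k^*)$, where $Z_k$ has entries $|c_\al c_\ga|^{1/2}\langle e_\al,e_\ga\rangle$ for $\ga\in D_k(\al)$ and zeros elsewhere. The rows of $Z_k$ have disjoint supports, so its singular values are their norms. The squared norm of row $\al$ is at most
\[
 C|c_\al|\sum_{\ga\in D_k(\al)}|c_\ga|\,\nu_{e_\al}(X_\ga)
 \le C|c_\al|\Bigl(2^{-2k\delta}\sum_{\ga\in D_k(\al)}|c_\ga|^s\Bigr)^{1/s}.
\]
The Cauchy--Schwarz inequality gives $\|Z_k\|_s^s\le C2^{-k\delta}\|c\|_s^s$, and we sum the norms over $k$.
\end{proof}

Put $t=4p$. For a function $g$ on $\sA$ and a small $\varepsilon_0>0$ define
\[
 G_\al=\sum_{k\ge0}\sum_{\ga\in D_k(\al)}|g_\ga|\one_\ga,\qquad
 (Hg)_\al=\sum_{k\ge0}2^{-k\varepsilon_0}\Bigl(\sum_{\ga\in D_k(\al)}|g_\ga|^t\Bigr)^{1/t}.
\]
The operator $H$ is sublinear, and its $k$th term has norm at most $2^{-k\varepsilon_0}$ on $\ell^1$ and on $\ell^t$. By interpolation,
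\begin{equation}\label{hardy}
 \|Hg\|_{p,q}\le C\|g\|_{p,q}.
\end{equation}

\begin{lemma}\label{mult}
Suppose $\varepsilon_0\le\delta/t$.
\begin{enumerate}
\item If $\nu$ is a non-atomic measure with $\nu(X_\ga)\le K2^{-k\delta}$ for all $k\ge0$ and $\ga\in D_k(\al)$, then $\|G_\al\|_{L^t(\nu)}\le K^{1/t}(Hg)_\al$.
\item If $e$ is adapted to $\al$ with constants $K,\delta$, and $b$ is a bounded Borel function with $|b|\le G_\al$ on $X_\al$, then $be$ is $(Hg)_\al$ times a form adapted to $\al$ with constants depending only on $K,\delta,t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the triangle inequality for the sum over $k$. Part (2) follows from (1) and $\|\one_\ga be\|\le\|G_\al\|_{L^t(\nu_e)}\,\nu_e(X_\ga)^{1/2-1/t}$.
\end{proof}

\section{Summability of the Fredholm module and the conformal dimension}\label{sec-main}

\subsection*{Assumptions and sufficient conditions}
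Normalize $\diam X=1/2$. For an open ball $B=B(x,r)$ write $KB=B(x,Kr)$, and let $f_B$ be the $\mu$-average of $f$ on $B$. Throughout this section we assume that there are $\beta>0$ and $\lambda\ge2$ such that for all balls $B=B(x,r)$ the following hold.
\begin{enumerate}
\item[A1] $\mu(2B)\le C\mu(B)$, and $\int_B(f-f_B)^2d\mu\le Cr^\beta\nu_f(\lambda B)$ for all $f\in\sF$.
\item[A2] There is $\phi_B\in\sF$, supported in $\lambda B$, with $0\le\phi_B\le1$ and $\phi_B=1$ on $B$, such that
$\int f^2d\nu_{\phi_B}\le C\nu_f(\lambda B)+Cr^{-\beta}\int_{\lambda B}f^2d\mu$ for all $f\in\sF$.
\end{enumerate}
These are volume doubling and the Poincar\'e and cutoff Sobolev inequalities. They follow from volume doubling and sub-Gaussian heat kernel estimates with walk dimension $\beta$ \cite{BBK,GHL}. Eriksson-Bique~\cite{EB} has recently shown that, given A1, an upper bound on capacities implies A2. For lower estimates we also need the annular linear connectivity studied in~\cite{Mac}, which excludes local cut points quantitatively.
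\begin{enumerate}
\item[A3] There is $\Lambda\ge1$ such that, for all $x$ and $0<r<R$, any two points of $B(x,R)\setminus B(x,r)$ lie in a connected subset of $B(x,\Lambda R)\setminus B(x,r/\Lambda)$.
\end{enumerate}

By A1, $\partial\sF$ is closed and a function with no energy on an open set is locally constant there. Also $B$ lies in one component of the closure of $\lambda B$, since otherwise a function that is locally constant near this closure would violate A1. Hence $X$ is locally connected and Theorem~\ref{tree} applies. Doubling and connectedness give $\mu(B(x,s))\le C(s/r)^\delta\mu(B(x,r))$ for $s\le r\le2$ and some $\delta>0$; this is called reverse doubling.

Put $\kappa(B)=\mu(B)r^{-\beta}$. From A1 and A2,
\begin{equation}\label{CP}
 \E(\phi_B)\le C\kappa(B),\qquad \int(f-f_{\lambda B})^2\,d\nu_{\phi_B}\le C\nu_f(\lambda^2B).
\end{equation}
Truncation and A2 show that $\phi_Bf\in\sF$, with the Leibniz rule, for every $f\in\sF$.

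\subsection*{Mean oscillation}
For $n\ge0$ let $\{x_\al:\al\in\sA_n\}$ be a maximal $2^{-n}$-separated set. Put $r_\al=2^{-n}$ and $B_\al=B(x_\al,2r_\al)$. Give each $\ga\in\sA_{n+1}$ a parent $\al\in\sA_n$ with $d(x_\al,x_\ga)<r_\al$, so that $B_\ga\subset B_\al$. By K\"onig's lemma each point is the limit of the centers along some branch of this tree. Assign to each point the lexicographically first such branch, and let $X_\al$ consist of the points whose branch contains $\al$. This is a cell structure with $X_\al\subset B_\al$. For $a\in C(X)$ set
\[
 a_\al=a_{B_\al},\qquad m_\al(a)=\frac1{\mu(B_\al)}\int_{B_\al}|a-a_\al|\,d\mu .
\]
Write $\al\sim\ga$ if $B_\al\cap B_\ga\ne\emptyset$ and the generations differ by at most one. The resulting graph has bounded degree and is the hyperbolic filling of $X$ \cite{BP,BS}. An \emph{extension} of $a$ is a function $A$ on $\sA$ with $\max_{\al\in\sA_n}|A_\al-a(x_\al)|\to0$. We put $(dA)_\al=\max_{\ga\sim\al}|A_\al-A_\ga|$. Telescoping along a branch gives
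\begin{equation}\label{tele}
 |a-A_\al|\le G_\al\quad\text{on }X_\al,\qquad\text{where }g=dA.
\end{equation}
The next lemma is essentially known; see \cite{BP} and \cite{Hy}.

\begin{lemma}\label{besov}
We have $\|m(a)\|_{p,q}\asymp\inf_A\|dA\|_{p,q}$, and the extension $A_\al=a_\al$ realizes the infimum up to a constant. Moreover $\|m(a)\|_p^p$ is comparable to the integral in \eqref{intro}.
\end{lemma}

\begin{proof}
Fix $K$. The ball $KB_\al$ lies in a ball $B_{\hat\al}$ of comparable radius, and $\al\mapsto\hat\al$ is boundedly many-to-one. If $B_{\al'}\subset KB_\al$ and $r_{\al'}\ge r_\al/2$, then doubling gives
\begin{equation}\label{enlarge}
 |a_\al-a_{\al'}|\le Cm_{\hat\al}(a).
\end{equation}
Thus $\|dA\|_{p,q}\le C\|m(a)\|_{p,q}$ for $A_\al=a_\al$.

Conversely let $A$ be any extension and $g=dA$. The ball $B_\al$ is covered by the cells $X_{\al'}$ of the same generation with $\al'\sim\al$. By \eqref{tele}, reverse doubling and Lemma~\ref{mult}(1),
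\[
 \Bigl(\frac1{\mu(B_\al)}\int_{B_\al}|a-A_\al|^t\,d\mu\Bigr)^{1/t}\le C\sum_{\al'\sim\al}(Hg)_{\al'}.
\]
With \eqref{hardy} this proves the first claim. It also shows that $\|m(a)\|_p^p$ is comparable to the sum over $\al$ of the averages of $|a(x)-a(y)|^p$ on $B_\al\times B_\al$. The second claim follows, because the sum of $\mu(B_\al)^{-2}$ over the $B_\al$ containing $x$ and $y$ is comparable to $\mu(B(x,d(x,y)))^{-2}$ by doubling and reverse doubling.
\end{proof}

\subsection*{The upper estimate}
We need two local estimates. The first is a variant of Widman's hole filling~\cite{Wi}.

\begin{lemma}\label{decay}
There is $\delta_0\in(0,1)$ with the following property. Let $B=B(x,r)$, $u\in\sF$, $g\in L^\infty(\mu)$, and let $\varrho$ be Borel with $\frac14\le\varrho\le4$. If $\langle\varrho\,\partial u,\partial f\rangle=\int gf\,d\mu$ for all $f\in\sF$ supported in $B$, then for $s\le r$
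\[
 \|\one_{B(x,s)}\partial u\|\le C(s/r)^{\delta_0}\bigl(\|\one_B\partial u\|+\|g\|_\infty r^{\beta/2}\mu(B)^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $E(s)=\nu_u(B(x,s))$ and $Y(s)=\|g\|_\infty^2s^\beta\mu(B)$. For $\lambda^2s\le r$ take $\phi=\phi_{B(x,s)}$ and test with $f=\phi\,(u-u_{B(x,\lambda s)})$. Since $\partial\phi$ is carried by $B(x,\lambda s)\setminus B(x,s)$, \eqref{CP} and A1 give
\[
 E(s)\le C\Bigl(\bigl(E(\lambda^2s)-E(s)\bigr)^{1/2}+Y(s)^{1/2}\Bigr)E(\lambda^2s)^{1/2}.
\]
Hence $E(s)\le\frac12E(\lambda^2s)+C_1(E(\lambda^2s)-E(s)+Y(s))$. This implies $E(s)\le\theta E(\lambda^2s)+Y(s)$ with $\theta=(C_1+\frac12)/(C_1+1)<1$, and iteration completes the proof.
\end{proof}

Let $\mathcal K(B)$ be the closure in $\sH$ of $\{\one_B\partial h: h\in\sF\text{ is harmonic in }B\}$. The second estimate adapts the low rank approximation of Bebendorf and Hackbusch~\cite{BH}, using an average of cutoff functions as in~\cite{AB}.

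\begin{lemma}\label{restrict}
There is $M\ge6$ such that for every ball $B$ the restriction map $\mathcal K(MB)\to\mathcal K(B)$, $\omega\mapsto\one_B\omega$, has singular values $s_k\le Ck^{-4}$.
\end{lemma}

\begin{proof}
Let $B$ have radius $r$ and let $s\le r/\lambda^2$. Take a maximal $s$-separated set $\{y_j\}$, and put $B_j=B(y_j,s)$, $\phi_j=\phi_{B_j}$ and $\psi_j=\phi_j\prod_{i<j}(1-\phi_i)$. Then $\sum\psi_j=1$. Let $\ell:X\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ on $2B$ and to $0$ off $3B$. The function $\phi=\sum\ell(y_j)\psi_j$ equals $1$ on $B$ and is supported in $4B$. Since $\partial\phi=\sum(\ell(y_j)-\ell)\partial\psi_j$ and the balls $\lambda B_j$ have bounded overlap,
\[
 \nu_\phi\le C(s/r)^2\sum_{j\in I}\nu_{\phi_j},\qquad I=\{j:\lambda B_j\cap4B\ne\emptyset\}.
\]
For $j\in I$ we have $\lambda^2B_j\subset6B$, and doubling gives $\#I\le C(r/s)^D$ for some $D$.

Suppose that $h$ is harmonic in $6B$ and $h_{\lambda B_j}=0$ for all $j\in I$. Testing with $\phi h$ and using \eqref{CP},
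\[
 \nu_h(B)\le\Bigl(\int h^2d\nu_\phi\Bigr)^{1/2}\nu_h(6B)^{1/2}\le C\frac sr\,\nu_h(6B).
\]
So the restriction $\mathcal K(6B)\to\mathcal K(B)$ has norm at most $C(s/r)^{1/2}$ on a subspace of codimension at most $\#I$. Its singular values are therefore at most $Ck^{-1/(2D)}$. Take $M=6^N$ with $N\ge8D$, and use $s_{Nk}(R_1\dotsm R_N)\le\prod_i s_k(R_i)$.
\end{proof}

\begin{theorem}\label{upper}
For every $a\in C(X)$ the operator $[F,a]$ is compact, and $\|[F,a]\|_{p,q}\le C\|m(a)\|_{p,q}$.
\end{theorem}

\begin{proof}
Call $\al,\al'\in\sA_n$ \emph{near} if $d(x_\al,x_{\al'})\le(2M+2)2^{-n}$. The parents of a near pair are near. Let $\mathcal W_n$ be the set of pairs of generation at most $n$ that are not near but have near parents. Each $\al$ occurs in boundedly many such pairs. The difference between $[P,a]$ and
\[
 S_n=\sum_{(\al,\al')\in\mathcal W_n}\one_\al[P,a]\one_{\al'}
\]
is the sum of the blocks $\one_\al[P,a]\one_{\al'}$ over near pairs of generation $n$. Each block has norm at most $2\Osc_{X_\al\cup X_{\al'}}(a)$, and there are boundedly many in each row and column. Thus $S_n\to[P,a]$ in norm. It suffices to show that $S_n$ is compact and satisfies the estimate uniformly in $n$.

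Fix $(\al,\al')\in\mathcal W_n$ and let $T=\one_\al P\one_{\al'}$. For $\|\omega\|\le1$ write $P\one_{\al'}\omega=\partial h$. Then $\E(h)\le1$, and $h$ is harmonic in $MB_\al$ because this ball misses $X_{\al'}$. Lemma~\ref{restrict} gives $s_k(T)\le Ck^{-4}$. Lemma~\ref{decay}, applied in $B(x_\ga,r_\al)$, gives $\|\one_\ga T\|\le C2^{-j\delta_0}$ for $\ga\in D_j(\al)$.

Consider the singular value expansion $T=\sum s_k\langle\,\cdot\,,\xi_k'\rangle\xi_k$. As $\xi_k=s_k^{-1}T\xi_k'$ is a unit vector,
\[
 \|\one_\ga\xi_k\|\le\min\{1,Cs_k^{-1}2^{-j\delta_0}\}\le Cs_k^{-1/4}2^{-j\delta_0/4}.
\]
The same argument applies to $T^*$ and $\xi_k'$. Since $s_k^{1/2}\le Ck^{-2}$, we obtain
\[
 T=\sum_{k\geq1} k^{-2}\langle\,\cdot\,,e_k'\rangle e_k,
\]
with $e_k$ adapted to $\al$ and $e_k'$ adapted to $\al'$, uniformly in $k$ and in the pair. Now
\[
 \one_\al[P,a]\one_{\al'}=T(a-a_{\al'})-(a-a_\al)T+(a_{\al'}-a_\al)T.
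\]
Let $g=dA$ for $A_\al=a_\al$. By \eqref{tele} and Lemma~\ref{mult}(2), $(a-a_\al)e_k$ is $(Hg)_\al$ times an adapted form, and similarly for $(a-a_{\al'})e_k'$. For fixed $k$, the sum over $\mathcal W_n$ of each of the three terms is thus $k^{-2}$ times an operator as in Lemma~\ref{nwo}. The coefficients are $(Hg)_{\al'}$, $(Hg)_\al$ and $a_{\al'}-a_\al$ respectively. Their $\ell^{p,q}$ norms are at most $C\|m(a)\|_{p,q}$ by \eqref{hardy}, \eqref{enlarge} and Lemma~\ref{besov}. Summing over $k$ finishes the proof.
\end{proof}

\subsection*{Flows and the lower estimate}
A \emph{flow} from a ball $b$ to a ball $b'$ is a form $w$ with $\langle w,\partial f\rangle=f_{b'}-f_b$ for all $f\in\sF$. The difference of two flows from $b$ to $b'$ lies in $\ker P$. We say $\omega$ is \emph{localized on $B=B(x,r)$ with size $S$} if, for a constant $K$, it is carried by $KB$ and
\[
 \|\one_{B(y,s)}\omega\|\le KS(s/r)^{\delta_0/2}\qquad\text{for all }y\in X,\ s\le r .
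\]
Then $\|\omega\|\le CS$. A family with boundedly many forms of size $1$ localized on each $B_\al$ is admissible, as one sees by cutting each form along the cells of the generation of $\al$.

\begin{lemma}\label{blocks}
Let $B=B(x,r)$ and $\lambda_1=2\lambda+2$.
\begin{enumerate}
\item There is $\chi_B\in\sF$, supported in $\lambda_1B$, with $0\le\chi_B\le1$ and $\chi_B=1$ on $B$, such that $\partial\chi_B$ is localized on $B$ with size $\kappa(B)^{1/2}$.
\item If $b,b'\subset B$ are balls with radii in $[cr,r]$, there is a flow from $b$ to $b'$ that is carried by $\lambda_1B$ and localized on $B$ with size $\kappa(B)^{-1/2}$. Here $K$ depends on $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we find the form $\omega$ by a variational problem with a $1/r$-Lipschitz weight $\rho:X\to[0,1]$. With $S$ the stated size and $\tau=\rho(y)$, we show that
\begin{equation}\label{two}
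 \|\one_{B(y,s)}\omega\|\le CS\min\Bigl\{\tau+\frac sr,\ \Bigl(\frac s{\tau r}\Bigr)^{\delta_0}\Bigr\}.
\end{equation}
This suffices: use the first bound if $\tau\le(s/r)^{1/2}$ and the second otherwise. When $\tau>0$ put $D=B(y,\tau r/(2\lambda^2))$, so that $\tau/2\le\rho\le3\tau/2$ on $\lambda^2D$. We will have $\|\omega\|\le CS$, so the second bound needs proof only when $s$ is at most the radius of $D$.

(1) Let $\rho=(1-d(\cdot,2\lambda B\setminus2B)/r)_+$, which vanishes on $B$ and off $(2\lambda+1)B$. Put
\[
 J(f)=\int\rho^{-2}d\nu_f=\sup_N\|\min(N,\rho^{-1})\partial f\|^2 .
\]
This functional is convex and lower semicontinuous on $\sF$, dominates $\E$, and is not increased by truncation. It therefore has a minimizer $\chi_B$, with values in $[0,1]$, among the functions equal to $1$ on $B$ and to $0$ off $(2\lambda+1)B$. We have $J(\chi_B)\le J(\phi_{2B})=\E(\phi_{2B})\le CS^2$, which gives the first bound in \eqref{two}. The Euler--Lagrange equation allows us to apply Lemma~\ref{decay} in $D$ with $\varrho=\tau^2/\rho^2$ and $g=0$, which gives the second.

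(2) Let $\rho=(1-d(\cdot,\lambda B)/r)_+$ and $g=\one_{b'}/\mu(b')-\one_b/\mu(b)$. By A1, $|\int gf\,d\mu|\le CS\|\rho\,\partial f\|$ for all $f\in\sF$. Hence there is $\xi=\lim\rho\,\partial u_n$ with $\|\xi\|\le CS$ and $\langle\xi,\rho\,\partial f\rangle=\int gf\,d\mu$. The form $\omega=\rho\xi$ is a flow carried by $\lambda_1B$, and it satisfies the first bound in \eqref{two}.

The sequence $\one_{\lambda^2D}\partial u_n$ is Cauchy. By \eqref{CP} and A1, $\phi_D(u_n-(u_n)_{\lambda D})$ therefore converges in $\sF$ to some $u$, and $\one_D\omega=\one_D\rho^2\partial u$. Apply Lemma~\ref{decay} to $\tau^2u$ in $D$, with $\varrho=\rho^2/\tau^2$. Since $\|g\|_\infty r^{\beta/2}\mu(D)^{1/2}\le CS$, this gives the second bound.
\end{proof}

We now replace the averages $a_\al$ by signed averages whose differences are exactly sums of matrix coefficients of $[P,a]$.

\begin{proposition}\label{factor}
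Assume A3. There are signed measures $\sigma_\al$ on $B_\al$, with $\sigma_\al(B_\al)=1$ and uniformly bounded total variation, that have the following property. If $\al\sim\al'$, then $\sigma_\al-\sigma_{\al'}$ is a sum of boundedly many measures $\nu_{\partial f,v}$, where $Pv=0$ and both $\partial f$ and $v$ are localized on $B_\al$ with size $1$.
\end{proposition}

\begin{proof}
Set $\eta=1/(64\Lambda\lambda_1)$ and $\varepsilon=\eta/(8\Lambda\lambda_1)$. For each $\ga\in\sA$ use connectedness to choose $y_\ga$ with $d(x_\ga,y_\ga)=r_\ga/4$. Let $w_\ga$ be the flow from $B(y_\ga,\varepsilon r_\ga)$ to $B(x_\ga,\varepsilon r_\ga)$ given by Lemma~\ref{blocks}(2) in $B_\ga$. Put
\[
 f_\ga=\chi_{B(x_\ga,2\eta r_\ga)},\qquad \sigma_\ga=\nu_{\partial f_\ga,w_\ga}.
\]
As $f_\ga$ is supported in $B(x_\ga,r_\ga/32)$, this measure lives on $B_\ga$ and has mass $\langle\partial f_\ga,w_\ga\rangle=1$. Its total variation is at most $\|\partial f_\ga\|\|w_\ga\|\le C$.

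Fix $\al\sim\al'$. We may assume $r=r_\al\ge r_{\al'}$, and we write $\kappa=\kappa(B_\al)$. A flow is \emph{good} if it is localized on $B_\al$ with size $\kappa^{-1/2}$. A function $f$ is \emph{good} if $|f|\le C$ and $\partial f$ is localized on $B_\al$ with size $\kappa^{1/2}$. Sums and products of boundedly many good functions are good. A \emph{terminal} is a ball of radius $\varepsilon r$ or $\varepsilon r/2$ centered in $B(x_\al,5r)$. Write $\sigma\equiv\sigma'$ if $\sigma-\sigma'$ is a sum of the kind in the statement. After rescaling by $\kappa^{\pm1/2}$, we have $\nu_{\partial f,w-w'}\equiv0$ whenever $f$ is good and $w,w'$ are good flows between the same terminals.

\emph{Step 1: detours.} Suppose $d(x,x_\al)\le Cr$ and two terminals have centers outside $B(x,\theta r)$. Then there is a good flow between them that vanishes on
\begin{equation}\label{avoid}
 B\bigl(x,(\theta/\Lambda-3\lambda_1\varepsilon)r\bigr).
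\end{equation}
Indeed, by A3 the centers lie in a connected set of diameter at most $Cr$ that misses $B(x,\theta r/\Lambda)$. By doubling they are joined in this set by a chain $z_0,\dots,z_N$ of bounded length with $d(z_i,z_{i+1})<2\varepsilon r$. Place a ball of radius $\varepsilon r$ at each intermediate point, and add the flows given by Lemma~\ref{blocks}(2) in the balls $B(z_i,3\varepsilon r)$.

\emph{Step 2: functions vanishing near both terminals.} Let $w$ be a good flow between terminals with centers $y,z$, and let $u$ be a good function vanishing on $B(y,\eta r)\cup B(z,\eta r)$. We claim that $\nu_{\partial u,w}\equiv0$.

Cover a ball $KB_\al$ that carries $w$ by boundedly many balls $D_j=B(x_j,\varepsilon r)$ centered in it. Put $\psi_j=\chi_{D_j}\prod_{i<j}(1-\chi_{D_i})$. Then $\sum\psi_j=1$ on $KB_\al$, so $\nu_{\partial u,w}=\sum_j\nu_{\partial(u\psi_j),w}$. If $d(x_j,\{y,z\})<\eta r/2$ then $u\psi_j=0$. Otherwise apply Step~1 with $x=x_j$ and $\theta=\eta/2$, for which the ball \eqref{avoid} is $\lambda_1D_j$. We obtain a good flow $w_j$ between the same terminals as $w$ that vanishes on the support of $\psi_j$. Therefore
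\[
 \nu_{\partial(u\psi_j),w}=\nu_{\partial(u\psi_j),\,w-w_j}\equiv0 .
\]

\emph{Step 3: moving a terminal.} Let $b,b'$ be terminals whose centers $y,z$ satisfy $d(y,z)\ge r/16$. A \emph{dipole} with source $b$ and sink $b'$ is a measure $\nu_{\partial f,w}$, where $w$ is a good flow from $b$ to $b'$ and $f$ is a good function equal to $0$ on $B(y,\eta r)$ and to $1$ on $B(z,\eta r)$. Such dipoles exist by Lemma~\ref{blocks}.

Consider two dipoles $\nu_{\partial f_i,w_i}$, $i=1,2$, with sources $b_i$ and a common sink centered at $z$. Let $g=\chi_{B(z,\eta r)}$. Step~1 with $x=z$ and $\theta=1/16$ gives a good flow $w_0$ from $b_2$ to $b_1$ that vanishes on $B(z,\lambda_1\eta r)$, hence on the support of $g$. Thus
\begin{equation}\label{move}
 \nu_{\partial f_1,w_1}-\nu_{\partial f_2,w_2}
 =\nu_{\partial(f_1-g),w_1}-\nu_{\partial(f_2-g),w_2}+\nu_{\partial g,\,w_0+w_1-w_2}.
\end{equation}
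Step~2 applies to the first two terms, and $w_0+w_1$ and $w_2$ are flows between the same terminals. So the two dipoles are equivalent. Replacing $(f,w)$ by $(1-f,-w)$ shows that dipoles with a common source are also equivalent.

Finally, $\sigma_\al$ and $\sigma_{\al'}$ are dipoles with sinks centered at $x_\al$ and $x_{\al'}$. Of two points at distances $r/8$ and $r/4$ from $x_\al$, at least one lies outside $B(x_{\al'},r/16)$. Take a terminal centered at this point, and dipoles $\sigma,\sigma'$ from it to the two sinks. Then $\sigma_\al\equiv\sigma\equiv\sigma'\equiv\sigma_{\al'}$.
\end{proof}

\begin{theorem}\label{main}
Assume A1, A2 and A3, and let $1<p<\infty$ and $1\le q\le\infty$. Then
\[
 \|[F,a]\|_{p,q}\asymp\|m(a)\|_{p,q}\qquad\text{for all }a\in C(X),
\]
and each side is finite exactly when the other is. In particular \eqref{intro} holds.
\end{theorem}

\begin{proof}
One inequality is Theorem~\ref{upper}. For the other let $A_\al=\int a\,d\sigma_\al$. Then $|A_\al-a(x_\al)|\le C\Osc_{B_\al}(a)$, so $A$ is an extension of $a$. Let $(\partial f_i,v_i)$ list all the pairs supplied by Proposition~\ref{factor} for all edges $\al\sim\al'$. The families $(\partial f_i)$ and $(v_i)$ are admissible. By \eqref{pairing}, $A_{\al'}-A_\al$ is the sum of the boundedly many numbers $\langle[P,a]\partial f_i,v_i\rangle$ belonging to that edge. Lemmas~\ref{besov} and~\ref{nwo} now give $\|m(a)\|_{p,q}\le C\|dA\|_{p,q}\le C\|[P,a]\|_{p,q}$.
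\end{proof}

Some topological hypothesis is necessary here, since every commutator vanishes on a tree.

\begin{remark}
Suppose $\mu$ is Ahlfors regular of dimension $d_H$ and $1<d_S=2d_H/\beta<2$. For $a\in\sF\cap C(X)$ with $\E(a)=1$, A1 gives $\sum_{\al\in\sA_n}m_\al(a)^2\le C2^{n(d_H-\beta)}$. The number of $\al$ with $m_\al(a)>s$ is then at most $C\sum_n\min\{2^{nd_H},2^{n(d_H-\beta)}s^{-2}\}\le Cs^{-d_S}$. Theorem~\ref{upper} yields $s_n([F,a])\le Cn^{-1/d_S}$. This is the weak $d_S$-summability that was stated in \cite{CS} but, as noted in \cite[Remark~3.3]{IRT}, not proved there.
\end{remark}

\subsection*{Conformal dimension}
The Ahlfors regular conformal dimension $Q$ of $X$ is the infimum of the dimensions of Ahlfors regular metrics quasisymmetric to $d$. Since $X$ is connected, $Q\ge1$. The space is \emph{approximately self-similar} if every rescaled ball $(B(x,r),d/r)$, $r\le\diam X$, is bi-Lipschitz to an open subset of $X$ with a uniform constant.

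Let $A_p(X)$ be the algebra of continuous functions having an extension with $dA\in\ell^p$. Modulo constants it is the first continuous $\ell^p$-cohomology of the filling, and it depends only on the quasisymmetry class of $d$ \cite{BP,BK}. Bourdon and Kleiner \cite[Section~3]{BK}, building on work of Keith--Kleiner and Carrasco Piaggio, proved that for connected approximately self-similar $X$
\begin{equation}\label{psep}
 Q=\inf\{p\ge1: A_p(X)\text{ separates the points of }X\}.
\end{equation}

\begin{corollary}\label{confdim}
Under A1 and A2, $(\sH,F)$ is densely $p$-summable for every $p>Q$. If A3 holds as well, then $\{a\in C(X):\|[F,a]\|_p<\infty\}=A_p(X)$ for all $p>1$, so this algebra does not depend on the Dirichlet form. If moreover $X$ is approximately self-similar, then
\[
 \inf\{p\geq1:(\sH,F)\text{ is densely $p$-summable}\}=Q .
\]
\end{corollary}

\begin{proof}
Let $d'$ be quasisymmetric to $d$ and Ahlfors regular of dimension $Q'<p$, and let $\ell_\al$ be the $d'$-diameter of $B_\al$. The disjoint balls $B(x_\al,r_\al/2)$, $\al\in\sA_n$, contain $d'$-balls of radius comparable to $\ell_\al$, so $\sum_{\al\in\sA_n}\ell_\al^{Q'}\le C$. Quasisymmetric maps of bounded connected spaces are H\"older \cite[Chapter~11]{He}, so $\max_{\al\in\sA_n}\ell_\al$ decays geometrically. Hence $\sum_\al\ell_\al^p<\infty$, and Theorem~\ref{upper} applies to the dense algebra of $d'$-Lipschitz functions. The second claim follows from Theorem~\ref{main} and Lemma~\ref{besov}, and the third from \eqref{psep}.
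\end{proof}

\section{Examples}

\subsection*{Infinitely ramified fractals}
Brownian motion on a generalized Sierpi\'nski carpet satisfies sub-Gaussian estimates~\cite{BB}, and hence A1 and A2. These carpets are approximately self-similar, because only finitely many configurations of cubes occur around a vertex. To check A3, join the two points through the edges of the retained cubes of diameter about $r/10$. The edges that pass within a quarter of a side length of $x$ have a common vertex. By the non-diagonality condition of~\cite{BB}, the path can be diverted around this vertex along the adjacent cubes.

Theorem~\ref{main} and all of Corollary~\ref{confdim} therefore hold on every generalized carpet. This includes those with $d_S\ge2$, to which the estimates of \cite{CS,IRT} do not apply. The results also hold on closed manifolds of dimension at least two, for uniformly elliptic forms with measurable coefficients.

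\subsection*{Finitely ramified fractals}
Let $X$ be a connected p.c.f.\ self-similar set with maps $\Phi_1,\dots,\Phi_N$, boundary $V_0$, and a regular harmonic structure with weights $r_i<1$. Give it the resistance metric and the self-similar measure with weights $r_i^S$, where $\sum r_i^S=1$. From now on $\sA$ is the tree of words, $X_\al=\Phi_\al(X)$, $r_\al$ is the product of the weights, and $V_n=\bigcup_{\al\in\sA_n}\Phi_\al(V_0)$.

We recall some facts from \cite[Chapters~3 and~4]{Ki}. A ball of radius $s$ meets boundedly many cells with $r_\al\asymp s$, and lies in a connected union of boundedly many of them. Also $\diam X_\al\le Cr_\al$ and $\Osc_{X_\al}(f)^2\le Cr_\al\nu_f(X_\al)$. These give A1 with $\beta=S+1$, and A2 with piecewise harmonic cutoff functions of energy at most $C/s$. They also show that $X$ is linearly connected and that boundedly many points separate $B(x,s/2)$ from the complement of $B(x,s)$. By \cite[Theorem~1.2]{Car}, a compact doubling space with these last two properties has $Q=1$. Corollary~\ref{confdim} then gives the following improvement of \cite[Corollary~5.25]{IRT}.

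\begin{corollary}\label{pcfone}
On a connected p.c.f.\ self-similar set with regular harmonic structure, $(\sH,F)$ is densely $p$-summable for every $p>1$.
\end{corollary}

\section{Singular values and the Dixmier trace in the p.c.f.\ case}

We remain in the p.c.f.\ setting, where A3 fails and balls have to be replaced by cells. Harmonic now means harmonic off $V_0$. By self-similarity there are isometries $U_\al$ of $\sH$ onto $\one_\al\sH$ with
\[
 U_\al^*(b\,\partial f)=r_\al^{-1/2}(b\circ\Phi_\al)\,\partial(f\circ\Phi_\al).
\]
They preserve $\ker P$, and $U_\al\partial f\in\partial\sF$ if $f$ vanishes on $V_0$.

Call a form \emph{simple} if, for some $n$, it is the derivative of a harmonic function on each $n$-cell. Harmonic functions form a finite dimensional space and their energy measures are non-atomic. Hence there is $k$ with $\nu_h(X_\al)\le\frac12\E(h)$ for all harmonic $h$ and all $\al\in\sA_k$. Iterating this, we see that if $e$ is simple then $U_\al e$ is adapted to $\al$, uniformly in $\al$.

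For a finite partition $\mathcal C$ of $X$ into cells let $P_{\mathcal C}=\sum_{\al\in\mathcal C}U_\al PU_\al^*$. This is the projection onto the forms that are exact on each cell of $\mathcal C$. The range of $P_{\mathcal C}-P$ is orthogonal to $U_\al\partial f$ whenever $f$ vanishes on $V_0$, so its elements are derivatives of harmonic functions on each of these cells. Therefore
\begin{equation}\label{rank}
 \operatorname{rank}(P_{\mathcal C}-P)\le\#V_0\,\#\mathcal C,\qquad
 \|[P_{\mathcal C},a]\|\le2\max_{\al\in\mathcal C}\Osc_{X_\al}(a).
\end{equation}

\subsection*{Oscillation on cells}
Let $a_\al$ and $\tilde m_\al(a)$ now denote the mean and the mean oscillation of $a$ on $X_\al$.

\begin{theorem}\label{pcf}
For $a\in C(X)$ we have $\|[F,a]\|_{p,q}\le C\|\tilde m(a)\|_{p,q}$. If no single point disconnects $X$, as is the case for the Sierpi\'nski gasket, then $\|[F,a]\|_{p,q}\asymp\|\tilde m(a)\|_{p,q}$.
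\end{theorem}

\begin{proof}
The projection $\Pi=P_{\sA_1}-P$ has finite rank and its range consists of simple forms. As in \cite[Theorem~5.11]{IRT}, $P_{\sA_n}-P=\sum_{|\al|<n}U_\al\Pi U_\al^*$. By \eqref{rank}, $-[P,a]$ is the norm limit of $\sum_{|\al|<n}[U_\al\Pi U_\al^*,a-a_\al]$. Telescoping gives $|a-a_\al|\le CG_\al$ on $X_\al$ with $g=\tilde m(a)$. The upper estimate follows from Lemma~\ref{mult}(2), Lemma~\ref{nwo} and \eqref{hardy}.

For the lower estimate we follow Proposition~\ref{factor}, with the points of $V_*=\bigcup V_n$ as terminals and with no constants to track. A flow from $y$ to $z$ is now a simple form $w$ with $\langle w,\partial f\rangle=f(z)-f(y)$. Each cell carries a flow between any two of its boundary points, so there is a flow along any chain of cells. A dipole is a measure $\nu_{\partial f,w}$, with $f$ piecewise harmonic, equal to $0$ near $y$ and to $1$ near $z$. Let $\mathcal N$ be the span of the measures $\nu_{\partial f,v}$ with $\partial f$ and $v$ simple and $Pv=0$.

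Suppose $u$ is piecewise harmonic and vanishes near $y$ and $z$. Each point of its support is avoided by some arc from $y$ to $z$. By compactness, if $n$ is large then for every $x\in V_n$ in this support there is a flow $w_x$ from $y$ to $z$ along $n$-cells that do not contain $x$. Let $\psi_x$ be harmonic on each $n$-cell, with $\psi_x=\one_{\{x\}}$ on $V_n$. For large $n$ we have $u=\sum u(x)\psi_x$, so
\[
 \nu_{\partial u,w}=\sum_xu(x)\,\nu_{\partial\psi_x,\,w-w_x}\in\mathcal N .
\]
Given two dipoles with sink $z$, take a flow $w_0$ between their sources along cells that miss $z$. Take a piecewise harmonic $g$ that equals $1$ near $z$ and $0$ near these cells. Then \eqref{move} shows that the dipoles agree modulo $\mathcal N$. The same holds for a common source, and so all dipoles agree modulo $\mathcal N$.

Fix a dipole $\sigma$ with terminals outside $V_0$. Its image under each $\Phi_i$ is again a dipole. Hence $\sigma-(\Phi_i)_*\sigma=\sum_j\nu_{\partial f_{ij},v_{ij}}$, a finite sum of generators of $\mathcal N$. The numbers $A_\al=\int a\circ\Phi_\al\,d\sigma$ satisfy
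\begin{equation}\label{cellmove}
 A_\al-A_{\al i}=\sum_j\langle a\,U_\al\partial f_{ij},U_\al v_{ij}\rangle .
\end{equation}

To use \eqref{pairing} we extend each $U_\al\partial f_{ij}$, with $\al$ non-empty, to an exact form. The minimal words $\ga$ with $r_\ga\le r_\al$ form a partition that contains $\al$. Extend $r_\al^{1/2}f_{ij}\circ\Phi_\al^{-1}$ harmonically to its other cells, with value zero at their boundary points outside $X_\al$. The derivative of this extension is $U_\al\partial f_{ij}$ plus forms $U_\ga\partial h$, where $X_\ga$ meets $X_\al$, $r_\ga\asymp r_\al$, and $h$ is harmonic with $|h|\le C$. Each cell has boundedly many such neighbors, so these derivatives form an admissible family. Substituting them does not change \eqref{cellmove}, because $U_\al v_{ij}$ is carried by $X_\al$.

By \eqref{pairing} and Lemma~\ref{nwo}, the sequence $g_\al=\max_i|A_\al-A_{\al i}|$ satisfies $\|g\|_{p,q}\le C\|[F,a]\|_{p,q}$. Since $|a-A_\al|\le G_\al$ on $X_\al$, Lemma~\ref{mult}(1) gives $\tilde m(a)\le CHg$, and \eqref{hardy} completes the proof.
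\end{proof}

\subsection*{Harmonic functions and the pressure function}
Let $E$ be the space of harmonic functions modulo constants, normed by the oscillation, and let $M_\al h=h\circ\Phi_\al$. Then $\|M_i\|\le1$ and $\|M_\al\|\le Cr_\al^{1/2}$, while $\sum_{\al\in\sA_n}\|M_\al\|\ge1$ by connectedness. So the pressure
\[
 s\mapsto\lim_{n\to\infty}\frac1n\log\sum_{\al\in\sA_n}\|M_\al\|^s
\]
has a unique zero $q_0\ge1$. This is the exponent of \cite[Theorem~5.20]{IRT}.

\begin{theorem}\label{harmonic}
Suppose that no non-zero proper subspace of $E$ is invariant under all the $M_i$. Let $h$ be piecewise harmonic and non-constant. Then $s_n([F,h])\le C_hn^{-1/q_0}$, so $|[F,h]|^{q_0}$ is weakly $1$-summable. If some harmonic function is non-constant on some simple closed curve, then also $s_n([F,h])\ge c_hn^{-1/q_0}$ with $c_h>0$. In that case every Dixmier trace of $|[F,h]|^{q_0}$ is finite and positive.
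\end{theorem}

Both hypotheses hold on the Sierpi\'nski gasket. If the second fails, then $[F,h]=0$ for every harmonic $h$ by Theorem~\ref{tree}.

\begin{proof}
By irreducibility and \cite[Proposition~1.2]{FK}, there is a probability measure on infinite words that gives the cylinder of each $\al$ a mass comparable to $\|M_\al\|^{q_0}$. For fixed $K$, an infinite word has boundedly many prefixes with $s<\|M_\al\|\le Ks$, because the norms are submultiplicative and decay geometrically. So there are at most $Cs^{-q_0}$ words with $s<\|M_\al\|\le2s$. Summing dyadically, the tree $T_s=\{\al:\|M_\al\|>s\}$ has at most $Cs^{-q_0}$ elements. For $s<1$ the minimal words outside $T_s$ form a partition $\mathcal C_s$ with at most $N\#T_s$ elements, each of mass at most $Cs^{q_0}$. Hence $\#T_s\asymp\#\mathcal C_s\asymp s^{-q_0}$.

If $h$ is harmonic on the $k$-cells, subdivide each of them according to $\mathcal C_s$. By \eqref{rank}, $[P,h]$ is within $C_hs$ of an operator of rank at most $C_hs^{-q_0}$. This proves the upper estimate.

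Under the second hypothesis, Theorem~\ref{tree} provides a harmonic $h_0$, a function $f\in\sF$ and $v\in\ker P$ with $\langle h_0\partial f,v\rangle\ne0$. By the Leibniz rule this number is $-\int f\,d\nu_{\partial h_0,v}$. The measure is non-atomic, so we may choose $f$ to vanish on $V_0$. Then $\ell(u)=\langle u\,\partial f,v\rangle$ is a non-zero functional on $E$.

Choose a word $\ga_0$ such that $h_1=h\circ\Phi_{\ga_0}$ is harmonic and non-constant. By irreducibility there is $k$ such that the vectors $M_\ga h_1$ span $E$ and the functionals $\ell M_{\ga'}$ span $E^*$, as $\ga,\ga'$ range over the words of length at most $k$. Thus
\[
 \max_{|\ga|,|\ga'|\le k}|\ell(M_{\ga'}M_\al M_\ga h_1)|\ge c_h\|M_\al\|\qquad\text{for all }\al .
\]

For a large fixed $K$, the set $T_s\setminus T_{Ks}$ has at least $cs^{-q_0}$ elements, and its chains have bounded length. It therefore contains at least $c's^{-q_0}$ pairwise incomparable words $\al$. One pair $\ga,\ga'$ attains the maximum above for a fixed proportion of them. The corresponding words $\zeta=\ga_0\ga\al\ga'$ are pairwise incomparable. So the forms $U_\zeta\partial f\in P\sH$ are mutually orthogonal, as are the forms $U_\zeta v\in\ker P$. By \eqref{pairing} the matrix $\langle[P,h]U_\zeta\partial f,U_{\zeta'}v\rangle$ is diagonal, with entries $-\ell(h\circ\Phi_\zeta)$ of modulus at least $c_hs$. After decreasing $c_h$, we conclude that for every $s<1$ the operator $[P,h]$ has at least $c_hs^{-q_0}$ singular values exceeding $c_hs$. This is the lower estimate.
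\end{proof}

\end{document}
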